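\documentclass[reqno]{amsart}
\usepackage{amssymb, mathtools, hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}
\title{Isotrivial Lagrangian fibrations and the determinant of the monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Laza and Martin proved that the smooth fiber of an isotrivial Lagrangian fibration of a hyper-K\"ahler manifold is isogenous to a power of an elliptic curve. We give a one-page proof that uses no birational geometry and no information about singular fibers. The monodromy acts irreducibly on the tangent space of the fiber and has nontrivial determinant, and the theorem follows by a dimension count and a parity argument. We then derive their three other structure theorems. One of them, the criterion for type A, is obtained without its hypothesis on multiple fibers.
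\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian fibration of a hyper-K\"ahler manifold either varies maximally in moduli or is isotrivial \cite{Bak}. For K3 surfaces, the isotrivial case is governed by the automorphisms of one elliptic curve. Kim, Laza and Martin \cite{KLM} discovered that a single elliptic curve still controls the fiber in every dimension. Our main purpose is to give a simpler proof of this result.

\begin{theorem}[{\cite[Thm 1.3]{KLM}}]\label{main:fiber}
Let $X$ be a hyper-K\"ahler manifold of dimension $2n$ and $\pi:X\to B$ an isotrivial Lagrangian fibration. Its smooth fiber $F$ is isogenous to $E^n$ for some elliptic curve $E$.
\end{theorem}

Irreducibility of the monodromy shows that $F$ is isogenous to a power of a simple abelian variety. The difficulty is to show that this factor is a curve. In \cite{KLM} this is done by constructing a second, rational fibration $X\dashrightarrow\bar F/G$, with $\bar F$ isogenous to $F$ and $G$ the monodromy group. Results of Koll\'ar--Larsen \cite{KL} show that its base is $\QQ$-Fano, and the elliptic curve comes from the ramification of $\bar F\to\bar F/G$. Varvak \cite{Var} later reproved the theorem using variations of Hodge structure. An elliptic curve can also be found from the local monodromy around a discriminant divisor, which Bakker--Schnell \cite[Lem 3.6]{BS} compute using Matsushita's theorem on higher direct images.

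We do not construct the elliptic curve geometrically. Burnside's theorem bounds the dimension of the simple factor by $2$. If the dimension were $2$, every monodromy transformation would have determinant $1$ on $T_0F$. The holomorphic volume form of $F$ would then extend to $X$, which is impossible for a Lagrangian fiber.

The other three main theorems of \cite{KLM} concern the minimal Galois cover $U$ of the complement of the discriminant $\Sigma\subset B$ that trivializes the monodromy. We keep the setting of Theorem \ref{main:fiber}.

\begin{theorem}[{\cite[Thm 1.4]{KLM}}]\label{main:AB}
The variety $U$ is a dense Zariski open subset of either
\begin{enumerate}
\item[(A)] an abelian variety isogenous to a power of an elliptic curve, or
\item[(B)] a smooth projective variety of general type.
\end{enumerate}
\end{theorem}

The fibration is said to be of \emph{type A} or \emph{type B} accordingly. There are two standard constructions. An isotrivial elliptic K3 surface $S\to\PP^1$ induces a \emph{$\mathrm{K3}^{[n]}$-fibration} $S^{[n]}\to\PP^n$. A surjection from an abelian surface $J$ to an elliptic curve induces a \emph{$\mathrm{Kum}_n$-fibration} $\mathrm{Kum}_n(J)\to\PP^n$.

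\begin{theorem}[{\cite[Thm 1.6]{KLM}}]\label{main:class}
If $\pi$ is of type A and has a rational section, then it is birational, over an isomorphism $B\cong\PP^n$, to a $\mathrm{K3}^{[n]}$-fibration or a $\mathrm{Kum}_n$-fibration.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Thm 1.7]{KLM}}]\label{main:generic}
Suppose that $\End(E)\otimes\QQ$ is neither $\QQ(\sqrt{-1})$ nor $\QQ(\sqrt{-3})$. Then $\pi$ is of type A. If in addition $B\cong\PP^n$, the reduced discriminant is a hypersurface of degree $2(n+1)$.
\end{theorem}

In \cite{KLM}, Theorem \ref{main:generic} assumes that general singular fibers are non-multiple. Recent preprints show that this always holds \cite{Kim,KV} and that $B$ is always $\PP^n$ \cite{OAI}. We use neither result.

\medskip

Section \ref{S:fiber} contains the whole proof of Theorem \ref{main:fiber}. In Section \ref{S:AB} we read off from the symplectic form a frame of holomorphic $1$-forms on $U$ and deduce Theorem \ref{main:AB}. In Section \ref{S:sing} a local computation with this frame proves Theorem \ref{main:generic}. It replaces the classification of general singular fibers and the canonical bundle formula, both used in \cite{KLM}. Section \ref{S:class} proves Theorem \ref{main:class}, and here the simplification is smaller. We follow the outline of \cite{KLM} and rely on the same classification of smooth quotients of abelian varieties, but a count of $2$-torsion points replaces Bellamy's classification of symplectic resolutions. No result of \cite{KLM} is assumed.

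\subsection*{Notation and Conventions}
As in \cite{KLM}, hyper-K\"ahler manifolds are projective and $B$ is a normal projective variety. The symplectic form of $X$ and its pullbacks are denoted by $\sigma$. We write $B_0=B\setminus\Sigma$ for the smooth open set over which $\pi$ is smooth. We fix a smooth fiber $F$ with an origin and put $V=T_0F$. The group of automorphisms fixing the origin is $\Aut_0F$, and $\End^0$ means $\End\otimes\,\QQ$. A \emph{reflection} is a linear map $g$ of finite order such that $g-1$ has rank one.

\section{The monodromy action on the fiber}\label{S:fiber}

We establish two properties of the monodromy group $G\subset\GL(H_1(F,\ZZ))$ and show that they imply Theorem \ref{main:fiber}.

\subsection{Invariant cohomology}
By isotriviality, a local period map on $B_0$ takes values in one $\GL_{2n}(\ZZ)$-orbit. This orbit is countable, so the map is constant. Hence $G$ preserves the Hodge structure of $F$ as well as a polarization. It is therefore a finite subgroup of $\Aut_0F$, and it acts faithfully on $V$.

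We use three classical facts.
\begin{itemize}
\item The global invariant cycle theorem \cite[4.1.1]{Del}: for a smooth projective family, the monodromy invariant classes on a fiber are exactly the restrictions of classes on a smooth compactification of the total space. In particular $H^{p,q}(X)\to H^{p,q}(F)^G$ is onto.
\item The algebra of holomorphic forms on $X$ is generated by $\sigma$ \cite{Bea83}.
\item The Fujiki relation \cite{Fuj}: there are a symmetric bilinear form on $H^2(X,\RR)$ and a constant $c>0$ such that $\int_X\eta^{2n}=c\,(\eta,\eta)^n$ for all $\eta$.
\end{itemize}

Both parts of the next proposition also appear in \cite[\S2]{KLM}. The argument for the first goes back to Voisin, Oguiso and Matsushita; see \cite{Mat16}.

\begin{proposition}\label{prop:V}
The $G$-module $V$ is irreducible, and the character $\det V$ is nontrivial.
\end{proposition}

\begin{proof}
Let $\ell$ be the pullback of an ample class on $B$. Then $\ell^{2n}=0$, so $(\ell,\ell)=0$, and $\ell^n$ is a positive multiple of $[F]$. The coefficient of $t^n$ in the Fujiki relation for $\eta+t\ell$ gives
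\[ \int_F\eta^n=c'\,(\eta,\ell)^n \]
with $c'>0$ independent of $\eta$. In particular $(\omega,\ell)\ne0$ for a K\"ahler class $\omega$. If $\eta\in H^{1,1}(X,\RR)$ satisfies $(\eta,\ell)=0$, then
\[ \int_F(t\omega-\eta)^n=t^n\int_F\omega^n. \]
View $\omega|_F$ and $\eta|_F$ as Hermitian forms on $V$. The last identity says that the characteristic polynomial of $\eta|_F$ with respect to the positive form $\omega|_F$ is $t^n$. Hence $\eta|_F=0$. Thus $H^{1,1}(F)^G\cong\End_G(V)$ is spanned by $\omega|_F$, and $V$ is irreducible.

Since $\sigma|_F=0$, every holomorphic $n$-form on $X$ restricts to zero on $F$. So $H^{n,0}(F)=\det V^\vee$ has no nonzero invariants.
\end{proof}

\subsection{A parity argument}
Complex tori with an irreducible finite group action were analyzed by Popov--Zarhin \cite{PZ} in terms of Schur indices, and the next lemma can be deduced from their work. The observation we add is that the determinant alone excludes the quaternionic case. We give a direct proof.

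\begin{lemma}\label{lem:parity}
Let $A$ be an abelian variety of dimension $n$ and $G\subset\Aut_0A$ a finite group. If $T_0A$ is an irreducible $G$-module with nontrivial determinant, then $A$ is isogenous to a power of an elliptic curve.
\end{lemma}

\begin{proof}
Let $S\subset A$ be a simple abelian subvariety, of dimension $d\ge1$. By irreducibility $\sum_g gS=A$. So $A$ is isogenous to $S^{n/d}$, and every abelian subvariety of $A$ has dimension divisible by $d$. Since $H_1(S,\QQ)$ is a vector space over the division algebra $\End^0S$, we have $\dim_\QQ\End^0S\le2d$.

Let $R\subset\End^0A$ be the $\QQ$-span of $G$. By Burnside's theorem, $R\otimes\CC\to\End_\CC(T_0A)$ is onto. Therefore
\[ n^2\le\dim_\QQ R\le\dim_\QQ\End^0A\le(n/d)^2\cdot2d=2n^2/d. \]

Suppose $d>1$. Then $d=2$ and $R\otimes\CC\cong\End_\CC(T_0A)$. For $g\in G$, the number $n\tr(g\,|\,T_0A)$ is the trace of left multiplication by $g$ on $R$, so it is rational. Thus the character of $T_0A$ is real, and the non-real eigenvalues of each $g$ occur in pairs $\zeta,\zeta^{-1}$. The multiplicity of the eigenvalue $-1$ is the dimension of the abelian subvariety $\ker(g+1)^0\subset A$, which is even. Hence $\det(g\,|\,T_0A)=1$ for every $g$, a contradiction.
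\end{proof}

\begin{proof}[Proof of Theorem \ref{main:fiber}]
By Proposition \ref{prop:V}, Lemma \ref{lem:parity} applies to $F$.
\end{proof}

\section{The dichotomy between types A and B}\label{S:AB}

This section proves Theorem \ref{main:AB}. Let $U\to B_0$ be the $G$-cover trivializing the monodromy and $p:Z=X\times_BU\to U$ the pulled back family. Choose a smooth projective $G$-equivariant compactification $\tilde Y\supset U$, and a smooth projective compactification $\tilde Z\supset Z$ such that $p$ extends to $\tilde Z\to\tilde Y$.

\subsection{A frame of holomorphic $1$-forms}
By the global invariant cycle theorem, there are holomorphic $1$-forms $\beta_1,\dots,\beta_n$ on $\tilde Z$ that restrict to a basis of $H^{1,0}$ on one fiber of $Z\to U$, hence on all of them. These fibers are Lagrangian, compact and connected. So on $Z$ we can write uniquely
\begin{equation}\label{eq:sigma}
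\sigma=\sum_{i=1}^n\beta_i\wedge p^*\alpha_i+p^*\tau,
\end{equation}
with holomorphic $1$-forms $\alpha_i$ and a holomorphic $2$-form $\tau$ on $U$. Let $W$ be the $\CC$-span of the $\alpha_i$. These forms are the differentials of the classical action coordinates. The space $W$ is found cohomologically in \cite[\S2]{KLM}.

\begin{proposition}\label{prop:frame}
The $\alpha_i$ form a frame of $\Omega^1_U$ and extend holomorphically to $\tilde Y$. The space $W$ is $G$-stable and isomorphic to $V$.
\end{proposition}

\begin{proof}
They form a frame because $\sigma$ is nondegenerate. Let $\xi_1,\dots,\xi_n$ be the vertical vector fields on $Z$ dual to the $\beta_i$. They span the flat sections of the bundle of Lie algebras of the fibers, a $G$-module isomorphic to $V$. Contraction with the $G$-invariant form $\sigma$ sends $\xi_i$ to $p^*\alpha_i$, so $W\cong V$.

Now push forward to $\tilde Y$ the closed $(n+1,n)$-form
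\[ \sigma\wedge\bigwedge_{j\ne i}\beta_j\wedge\bigwedge_j\bar\beta_j \]
on $\tilde Z$. The result is a closed current of type $(1,0)$, that is, a holomorphic $1$-form. By \eqref{eq:sigma}, its restriction to $U$ is $\alpha_i$ times the nonzero constant $\pm\int_F\bigwedge_j\beta_j\wedge\bigwedge_j\bar\beta_j$.
\end{proof}

\subsection{Kodaira dimension of $U$}
As in \cite{KLM}, we use theorems of Ueno and Kawamata, but only in their basic forms. A subvariety of an abelian variety with $\kappa\le0$ is a translate of an abelian subvariety \cite[\S10]{Ueno}. The Albanese map of a smooth projective variety with $\kappa=0$ is surjective with connected fibers \cite[Thm 1]{Kaw}.

\begin{proof}[Proof of Theorem \ref{main:AB}]
By Proposition \ref{prop:frame}, $\kappa=\kappa(\tilde Y)$ is nonnegative and the Albanese map $a:\tilde Y\to A$ is unramified on $U$. If $\kappa=n$ we are in case (B), so assume $\kappa<n$.

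A very general fiber $\Phi$ of the Iitaka fibration has Kodaira dimension $0$ and meets $U$. Hence $a(\Phi)$ is a translate of an abelian subvariety $A_1\subset A$ of dimension $n-\kappa>0$. There are only countably many abelian subvarieties, so $A_1$ does not depend on $\Phi$. Since $G$ permutes the Iitaka fibers, the linear part of its action on $A$ preserves $A_1$.

Identify $W$ with a subspace of $H^{1,0}(A)$. The restriction $W\to H^{1,0}(A_1)$ is equivariant. It is onto because $W$ spans the cotangent space of $\Phi$ at a general point. As $W$ is irreducible, it is an isomorphism. So $\dim A_1=n$ and $\kappa=0$.

By Kawamata's theorem the generically finite map $a$ is birational, and $A=A_1$. Being quasi-finite on $U$, it restricts to an open immersion there by Zariski's main theorem. Finally $T_0A\cong W^\vee\cong V^\vee$, so Lemma \ref{lem:parity} applies to the linear part of the action on $A$.
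\end{proof}

\section{The frame along the discriminant}\label{S:sing}

To prove Theorem \ref{main:generic}, we show that under its hypothesis the $\alpha_i$ remain a frame in codimension one. Let $q:Y\to B=Y/G$ be the normalization of $B$ in the function field of $U$. Let $p:\bar Z\to Y$ be the normalization of the closure of $Z$ in $X\times_BY$. The birational maps $Y\dashrightarrow\tilde Y$ and $\bar Z\dashrightarrow\tilde Z$ are defined in codimension one. So the $\alpha_i$ are holomorphic on $Y_\reg$ and the $\beta_i$ are holomorphic on $\bar Z_\reg$.

The use of Hamiltonian vector fields near singular fibers follows Hwang--Oguiso \cite{HO} and \cite[\S4]{KLM}.

\begin{lemma}\label{lem:ham}
Let $f$ be a holomorphic function on an open set $O\subset B$, and define a vector field $\xi_f$ on $\pi^{-1}(O)$ by $\iota_{\xi_f}\sigma=d(f\circ\pi)$. Then $\xi_f$ lifts to $\bar Z_\reg$ over $O$, and there are holomorphic functions $h_i$ on $q^{-1}(O)$ with
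\[ \beta_i(\xi_f)=h_i\circ p,\qquad d(f\circ q)=\sum_ih_i\alpha_i. \]
\end{lemma}

\begin{proof}
We work over $O$. The field $\xi_f$ is vertical because the general fiber is Lagrangian, and it is complete because $\pi$ is proper. Its flow acts on $X\times_BY$ through the first factor and preserves $Z$, so it lifts to $\bar Z$. Hence $\beta_i(\xi_f)$ is holomorphic on $\bar Z_\reg$, and on $\bar Z$ by normality.

Over $U$ this function is constant on fibers and descends to a function $h_i$. Since $\bar Z\to Y$ is proper, $h_i$ is locally bounded on $Y$, so it extends holomorphically. Contracting \eqref{eq:sigma} with $\xi_f$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:generic}]
Let $y$ be a general point of any prime divisor of $Y$. Its stabilizer is a cyclic group $\langle g\rangle$ of order $m\ge1$. There are coordinates $z,s_2,\dots,s_n$ at $y$ with $g^*z=\zeta z$ and $g^*s_j=s_j$, where $\zeta$ is a primitive $m$-th root of unity. The functions $z^m,s_2,\dots,s_n$ descend to $B$.

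Let $M\subset\Omega^1_{Y,y}$ be the free $\mathcal O_{Y,y}$-module with basis $\alpha_1,\dots,\alpha_n$. By Lemma \ref{lem:ham} it contains $z^{m-1}dz$ and all the $ds_j$. So
\[ M=I\,dz\oplus\bigoplus_{j\ge2}\mathcal O_{Y,y}\,ds_j \]
for an ideal $I$ containing $z^{m-1}$. As a direct summand of a free module over a local ring, $I$ is free, hence principal. Thus $I=(z^{k-1})$ with $1\le k\le m$. The eigenvalues of $g^*$ on $W\cong M/\mathfrak m_yM$ are then $\zeta^k,1,\dots,1$. Since $G$ acts faithfully on $W\cong V$, we get $\gcd(k,m)=1$.

If $m>1$, then $(g-1)F$ is an elliptic curve, isogenous to $E$, on which $g$ acts with order $m$. The hypothesis on $E$ therefore forces $m\le2$. Hence $k=1$ and $M=\Omega^1_{Y,y}$. It follows that $\alpha_1\wedge\dots\wedge\alpha_n$ trivializes the canonical bundle of $Y_\reg$. Pluricanonical forms on $\tilde Y$ are holomorphic on $Y_\reg$, so all plurigenera of $\tilde Y$ equal $1$. Thus $\pi$ is of type A.

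Now let $B=\PP^n$, and let $\Sigma'\subset\Sigma$ be the reduced branch divisor of $q$. The Hurwitz formula gives $0\sim K_Y\sim_\QQ q^*(K_{\PP^n}+\frac12\Sigma')$, so $\deg\Sigma'=2(n+1)$. It remains to show that $\pi$ is smooth over every $b\notin\Sigma'$.

By purity of the branch locus, $q$ is \'etale over a neighborhood of $b$. There $\bar Z=X\times_BY$ is an \'etale cover of $X$. Apply Lemma \ref{lem:ham} to coordinates $t_1,\dots,t_n$ at $b$ to get $q^*dt_j=\sum_ih_{ij}\alpha_i$. The $q^*dt_j$ form a frame, so the matrix $(\beta_i(\xi_{t_j}))=(h_{ij}\circ p)$ is invertible everywhere over $b$. Hence the fields $\xi_{t_j}$, and with them the forms $\pi^*dt_j$, are linearly independent at every point of $\pi^{-1}(b)$.
\end{proof}

\section{Type A fibrations with a rational section}\label{S:class}

We prove Theorem \ref{main:class} along the lines of \cite[\S5]{KLM}. The main external input is the following result of Auffarth, Lucchini Arteche and Quezada.

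\begin{theorem}\label{thm:ALQ}
Let a finite group $G$ act faithfully and without translations on an abelian variety $A$ of dimension $n\ge2$, with $A/G$ smooth.
\begin{enumerate}
\item \cite{AL22} The subgroup generated by the elements that have a fixed point fixes a point of $A$.
\item \cite{AL20,ALQ} If $G$ fixes the origin and $T_0A$ is irreducible, then for some elliptic curve $C$ the action is one of the following:
\begin{enumerate}
\item $\mu_m^n\rtimes\mathfrak S_n$ on $C^n$, where $\mu_m\subset\Aut_0C$ and $m\ge2$;
\item $\mathfrak S_{n+1}$ on the kernel of the sum map $C^{n+1}\to C$;
\item the group of order $16$ acting on $C^2$, $C=\CC/\ZZ[i]$, generated by the scalar $i$ and by
$s_1=\begin{psmallmatrix}-1&1+i\\0&1\end{psmallmatrix}$ and $s_2=\begin{psmallmatrix}-1&0\\i-1&1\end{psmallmatrix}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $n=1$ we have $X=X^{[1]}$ and there is nothing to prove. So assume that $n\ge2$ and that $\pi$ is of type A with a rational section. Let $A\supset U$ be the abelian variety of Section \ref{S:AB}, and let $G$ act diagonally on $T=F\times A$. The linear part of this action is $V\oplus V^\vee$.

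\begin{lemma}\label{lem:T}
The fibration $\pi$ is birational to $T/G\to A/G$. The stabilizer of every point of $T$ is generated by reflections of $V$. Moreover, $G$ fixes a point of $A$, and both $F/G$ and $A/G$ are smooth.
\end{lemma}

\begin{proof}
Over a dense $G$-stable open set $U'\subset U$, the section makes $Z$ an abelian scheme with constant variation of Hodge structure. So it is $F\times U'$. The group $G$ preserves the zero section and hence acts diagonally. This proves the first claim.

The quotient $T/G$ has symplectic singularities \cite[Prop 2.4]{Bea00}. It has a crepant projective modification that is $\QQ$-factorial and terminal \cite[Cor 1.4.3]{BCHM}. Such a minimal model of a hyper-K\"ahler manifold is smooth \cite[Prop 6.5]{GLR}, so $T/G$ has a symplectic resolution. By Verbitsky \cite{Ver}, a singularity $(V\oplus V^\vee)/\Gamma$, with $\Gamma\subset\GL(V)$ finite, has a symplectic resolution only if $\Gamma$ is generated by reflections. (This applies to germs, as the proof uses only that the resolution is semismall and simply connected.) The second claim follows.

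Applying this to the points $(0,y)$, we see by Chevalley's theorem that $A/G$ is smooth. It is simply connected, because $X$ is simply connected and dominates it with connected general fiber. If $N\subset G$ is generated by the elements with a fixed point on $A$, then $A/N\to A/G$ is \'etale, so $N=G$. By Theorem \ref{thm:ALQ}(1), $G$ fixes a point of $A$, which we take as the origin. The points $(x,0)$ now show that $F/G$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:class}]
Theorem \ref{thm:ALQ}(2) applies to both $F$ and $A$. Call the two elliptic curves $C$ and $C'$. The order of $G$ determines the case and the integer $m$, so these are the same for $F$ and $A$. We must match the two actions. By Lemma \ref{lem:T},
\begin{equation}\label{eq:cover}
-1\in G\quad\Longrightarrow\quad T[2]=\bigcup_{s\text{ a reflection}}T[2]^s.
\end{equation}
Note also that $s$ and $-s$ have the same fixed points on $T[2]$.

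\smallskip\noindent\emph{Case (c).} The reflections are $\pm s_1$, $\pm s_2$ and $\pm is_1s_2$. None is congruent to the identity modulo $2$. So each acts nontrivially on both $F[2]$ and $A[2]$, and fixes at most a quarter of $T[2]$. Three such subsets cannot cover $T[2]$, so \eqref{eq:cover} excludes this case.

\smallskip\noindent\emph{Case (b).} Both identifications $G\cong\mathfrak S_{n+1}$ take reflections to transpositions, so they differ by an inner automorphism. Hence $T$ is the kernel of the sum map on $(C\times C')^{n+1}$ with its permutation action. The Hilbert--Chow morphism identifies $T/G\to A/G$ birationally with the $\mathrm{Kum}_n$-fibration of $C\times C'\to C'$.

\smallskip\noindent\emph{Case (a).} Call a reflection \emph{diagonal} if it lies in $\mu_m^n$. This notion is the same for $F$ and for $A$:
\begin{itemize}
\item If $m\ge3$, the diagonal reflections are the nontrivial powers of reflections of order $m$.
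\item If $m=2$ and $n\ge3$, they form the only conjugacy class of reflections with $n$ elements.
\item If $m=n=2$, there are two pairs $\pm s$ of reflections, and only the diagonal pair acts trivially on $2$-torsion. A group is not a union of two proper subgroups, so by \eqref{eq:cover} one pair acts trivially on both $F[2]$ and $A[2]$.
\end{itemize}
We may therefore number the factors so that the $j$-th copy of $\mu_m$ acts only on $T_j=C_j\times C'_j$, where $T=\prod T_j$. The tangent lines of $C_1$ and $C'_1$ are dual, so an element that preserves $T_1$ and is trivial on $C_1$ is trivial on $T_1$. Hence the subgroup $\mathfrak S_n$ permuting the factors of $F$ identifies each $T_j$ with $T_1$ unambiguously, and $T/G\to A/G$ becomes
\[ \Sym^n(T_1/\mu_m)\longrightarrow\Sym^n(C'/\mu_m)=\PP^n. \]
The group $\mu_m$ acts on $T_1$ with weights $(1,-1)$. So the minimal resolution of $T_1/\mu_m$ is a K3 surface, isotrivially fibered over $C'/\mu_m$. Thus $\pi$ is birational to a $\mathrm{K3}^{[n]}$-fibration.

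\smallskip
It remains to see that the induced map $\psi:B\dashrightarrow\PP^n$ is an isomorphism. Lagrangian fibrations are equidimensional \cite{Mat00}. So the prime divisors of either base correspond exactly to the nontrivial restrictions, to its function field, of the valuations of prime divisors of the total space. Birational hyper-K\"ahler manifolds are isomorphic in codimension one, so $\psi$ is an isomorphism in codimension one. It takes an effective ample divisor on $B$ to a nonzero effective divisor on $\PP^n$, which is ample. The two section rings agree, so $\psi$ is an isomorphism.
\end{proof}

\end{document}
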